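\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{On the smallest complete arcs of $PG(N,q)$ in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size $t(N,q)$ of the smallest complete arc of $PG(N,q)$, equivalently the length of the shortest $q$-ary linear MDS code of redundancy $N+1$ and covering radius $N$, when $N$ grows with $q$. We prove that $t(N,q)=N+O_\ep(1)$ for $q^\ep\leq N\leq q^{1-\ep}$. For $q^\ep\le N\leq q^{2/3}$ and $q$ large we determine $t(N,q)$ up to an error of one, and exactly outside finitely many ranges of logarithmic width. In particular, if $N=q^{\alpha+o(1)}$, where $0<\alpha<2/3$ and $1/\alpha$ is not an integer, then $t(N,q)=N+1+\max\{3,\lceil 1/\alpha\rceil\}$. Using incidence numbers of elliptic curves, we also prove that $t(N,q)=(1+o(1))N$ whenever $N/\log^2q\to\infty$ and $N/q\to0$.
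\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
Let $\bF_q$ be a finite field of characteristic $p$, and let $N\geq2$. An \emph{$n$-arc} of $PG(N,q)$ is a set of $n\geq N+1$ points, no $N+1$ of which lie in a hyperplane. A set \emph{covers} a point if the point lies in a hyperplane spanned by $N$ members of the set. An arc is \emph{complete} if it covers every point, that is, if it is not contained in a larger arc.

The basic example of an arc in $PG(3,q)$ is the twisted cubic. Kaipa and Pradhan \cite{KP} classified the lines of $PG(3,q)$ with respect to this curve in characteristic three, and counted the planes through each line which are spanned by three points of the curve. Incidence numbers of this kind describe how an arc covers the space, and they control the cosets and the covering properties of the associated code \cite{BDMP1,BPS}. For arcs in general, the central covering question goes back to Segre:

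\begin{prob}\label{mainproblem}
Determine the smallest size $t(N,q)$ of a complete arc of $PG(N,q)$.
\end{prob}

In terms of codes, $t(N,q)$ is the length of the shortest linear MDS code of redundancy $N+1$ and covering radius $N$.

Most of the work on Problem \ref{mainproblem} concerns fixed $N$, where counting gives a lower bound of order $q^{1/N}$. Kim and Vu \cite{KV} proved that $t(2,q)\leq\sqrt q\,(\log q)^{O(1)}$. Schillewaert and Verstraete \cite{SV} recently improved this to $(1+o(1))\sqrt{3q\log q}$, and obtained analogous bounds in each fixed dimension. Computer results for $N=3$ are collected in \cite{BDMP2}. Much less is known when $N$ grows. Bartoli, Giulietti and Platoni \cite{BGP} used elliptic curves to construct complete arcs with fewer than $q+1$ points for $N$ of order up to $q^{1/3}$. Storme and Thas \cite{StT} treated even $q$ with $N$ within about $\sqrt q$ of $q$. To our knowledge, the order of magnitude of $t(N,q)$ has not been determined for $N=\lfloor q^\alpha\rfloor$ and any $0<\alpha<1$.

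In this range the problem turns out to have a precise answer.

\begin{theorem*}
Let $0<\alpha<1$ and $N=q^{\alpha+o(1)}$. Then $t(N,q)-N$ remains bounded as $q\to\infty$. If $\alpha<2/3$ and $1/\alpha$ is not an integer, then for all large $q$,
\[t(N,q)=N+1+\max\{3,\lceil1/\alpha\rceil\}.\]
\end{theorem*}

Theorems \ref{thm_upper} and \ref{thm_exact} below are more precise versions of this statement. The idea of the proof is as follows. By the duality of MDS codes, which is also the tool of \cite{StT}, an $(N+4)$-arc of $PG(N,q)$ corresponds to a plane arc. Adding $j$ points to the former expresses the latter as a projection of an arc of $PG(2+j,q)$. We show that:\\

\emph{For $n$ of order $q^{1/k}\log q$, there are far fewer $n$-arcs in $PG(k,q)$ than in the plane.}\\

Hence some plane arc of this small size is not a projection of an arc of $PG(k,q)$. It keeps this property when we enlarge it to $N+4$ points by adding points of a conic. Every completion of the dual arc then has at most $N+k+1$ points.

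\subsection{Statement of results}\label{statement}
Logarithms are natural unless a base is shown. We put
\[\kappa(N,q)=\min\Big\{k\geq3\colon \binom{N+k}{k}\geq q\Big\}.\]
A standard greedy argument (Proposition \ref{lower}) gives $t(N,q)\geq N+1+\kappa(N,q)$ for $N\leq q-3$.

\begin{thm}\label{thm_upper}
For each integer $k\geq3$ there is a constant $A_k$ such that, for all large $q$,
\[t(N,q)\leq N+k+1\qquad\text{whenever}\qquad A_k\,q^{1/k}\log q\leq N\leq\frac{q^{1-1/k}}{A_k\log q}.\]
\end{thm}

\begin{thm}\label{thm_exact}
Fix $k\geq4$ and $0<\ep\leq1/2$. For all large $q$, the value of $t(N,q)-N$ is as given in Table \ref{table:1}.
\end{thm}

\begin{table}[h!]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c}
range of $N$ & $t(N,q)-N$\\ \hline
$A_3\,q^{1/3}\log q\leq N\leq q^{2/3}/(A_3\log q)$ & $4$\\
$A_k\,q^{1/k}\log q\leq N\leq q^{1/(k-1)}$ & $k+1$\\
$q^\ep\leq N\leq q^{2/3}$ & $\kappa(N,q)+1$ or $\kappa(N,q)+2$\\
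$q^\ep\leq N\leq q^{1-\ep}$ & between $4$ and $\lfloor1/\ep\rfloor+2$
\end{tabular}
\medskip
\caption{Size of the smallest complete arc of $PG(N,q)$}
\label{table:1}
\end{table}

A second construction, on elliptic curves, applies to a wider range of dimensions.

\begin{thm}\label{thm_elliptic}\hfill
\begin{enumerate}
\item There is an absolute constant $B$ such that, for all large $q$,
\[t(N,q)\leq N+B\log^2q\qquad\text{whenever}\qquad B\log^2q\leq N\leq\frac q{B\log^2q}.\]
\item If $N/\log^2q\to\infty$ and $N/q\to0$, then $t(N,q)=(1+o(1))N$.
\end{enumerate}
\end{thm}

These results hold in every characteristic. We do not determine the exact value of $t(N,q)$ for $N>q^{2/3}$. Our methods give nothing new for fixed $N$, or for $N$ proportional to $q$.

Section \ref{two} recalls the relation between arcs and codes and proves the lower bound. In \S\ref{three} we count arcs in a fixed dimension, and Theorems \ref{thm_upper} and \ref{thm_exact} are deduced in \S\ref{four}. Section \ref{five} contains the incidence estimates for elliptic curves which lead, in \S\ref{six}, to Theorem \ref{thm_elliptic}.

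\section{Geometric Setup}\label{two}
We call a $k\times n$ matrix with $n\geq k$ an \emph{MDS matrix} if any $k$ of its columns are linearly independent. Its row space is an \emph{MDS code} of length $n$ and dimension $k$. Such a code has exactly one word with prescribed values in any $k$ given coordinates. The dual of an MDS code is again an MDS code.

Let $K$ be an $n$-arc of $PG(N,q)$, and let $H$ be an $(N+1)\times n$ matrix whose columns represent its points. Then $C_K=\ker H$ is an MDS code of length $n$ and dimension $n-N-1$. Every MDS code with these parameters arises in this way.

\begin{lem}\label{duality}
Let $K$ be an $n$-arc of $PG(N,q)$, where $n=N+1+k$.
\begin{enumerate}
\item $K$ is complete if and only if every $y\in\bF_q^n$ agrees with some word of $C_K$ in at least $k+1$ coordinates.
\item If $K$ is contained in an $(N+1+k')$-arc, where $k'\leq n$, then $C_K$ is contained in an MDS code of length $n$ and dimension $k'$.
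\end{enumerate}
\end{lem}
\begin{proof}
The vector $Hy$ is a combination of $N$ columns of $H$ if and only if $y$ differs from a word of $C_K$ in at most $N$ coordinates. This proves (1). In (2), the code of the larger arc is MDS of dimension $k'$, and contains $(x,0)$ for every $x\in C_K$. Its restriction to the first $n$ coordinates is the required code.
\end{proof}

\begin{prop}\label{lower}
If $N\leq q-3$, then $t(N,q)\geq N+1+\kappa(N,q)$.
\end{prop}
\begin{proof}
Let $K$ be an $n$-arc with $n=N+1+k$ and $0\leq k<\kappa(N,q)$. We find a word $y$ which agrees with no word of $C_K$ in $k+1$ coordinates.

If $k\neq2$, then $\binom{n-1}k<q$. Choose $y_1,\dots,y_n$ in turn. For each $k$-subset of $\{1,\dots,i-1\}$ there is one codeword which agrees with $y$ on that subset. We take $y_i$ different from the $i$-th coordinates of all these codewords.

If $k=2$, then $n\leq q$. Hence $C_K$ has a generator matrix with columns $c_i(1,a_i)^T$, where the $c_i$ are nonzero and the $a_i$ are distinct. We take $y_i=c_ia_i^2$.
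\end{proof}

\section{The number of arcs of $PG(k,q)$}\label{three}
In this section and the next, $k\geq3$ is fixed, $q$ is large, and constants may depend on $k$. Our aim is the following estimate.

\begin{prop}\label{count}
There is a constant $A\geq1$ such that, for $n\geq Aq^{1/k}\log q$, there are at most $q^{5n/2}$ MDS matrices of size $(k+1)\times n$ over $\bF_q$.
\end{prop}

The proof uses the container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. This method has been used before to count plane arcs \cite{RW,BR} and sets in general position \cite{CLNZ}. Proposition \ref{count} belongs to that line of work, and we prove it in the form we need.

For a hypergraph $\mH$, let $\Delta_j(\mH)$ be the largest number of edges containing a given set of $j$ vertices. A set of vertices is \emph{stable} if it contains no edge.

\begin{lem}\cite[Proposition 3.1]{BMS}\label{container}
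For each $M>0$ there is a $\delta=\delta(k,M)>0$ with the following property. Let $0<\tau<1$, and let $\mH$ be a $(k+1)$-uniform hypergraph with $u$ vertices and $e>0$ edges, such that
\[\Delta_j(\mH)\leq M\tau^{j-1}e/u\qquad(1\leq j\leq k+1).\]
Then every stable set $I$ has a subset $S$ with $|S|\leq k\tau u$ such that $I\subset S\cup f(S)$. Here $f(S)$ is a set of at most $(1-\delta)u$ vertices which depends only on $\mH$ and $S$.
\end{lem}

\subsection{Subspaces spanned by random points}
Call a set $U$ of $u$ points of $PG(k,q)$ \emph{spread} if $u\geq q^{5/4}$ and every hyperplane contains at most $u/\log q$ points of $U$. For a subspace $F$, write $w(F)=|U\cap F|$.

\begin{definition}
A $k$-tuple of points of $U$ is \emph{rich} if it spans a hyperplane $\Pi$ with $w(\Pi)\geq u/(4q)$, and every subspace $F$ spanned by $k-1$ of its points satisfies $w(F)\leq w(\Pi)/(2k)$.
\end{definition}

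\begin{lem}\label{rich}
There is a constant $c>0$ such that, for all large $q$, every spread set $U$ has at least $cu^k$ rich tuples.
\end{lem}
\begin{proof}
Suppose not. Then there is a sequence of spread sets, with $q\to\infty$, for which the proportion of rich tuples tends to $0$. Choose $y_1,\dots,y_k\in U$ uniformly and independently. As $U$ is spread, these points are linearly independent with probability $1-o(1)$. Put
\[X_j=\log_qw(\spn{y_1,\dots,y_j})\in[0,k+1].\]
After passing to a subsequence, the distribution of each $X_j$ converges weakly. Let $\mu_j$ be the largest point of the support of the limit. For every fixed $\gamma>0$ we then have
\begin{equation}\label{eq:mu}
\Pr(X_j\geq\mu_j+\gamma)\to0,\qquad\liminf\Pr(X_j>\mu_j-\gamma)>0.
\end{equation}
Clearly $0=\mu_1\leq\dots\leq\mu_k$.

If $y_1,\dots,y_{k-1}$ are linearly independent, the $q+1$ hyperplanes through them cover $U$. Those with $w(\Pi)<u/(4q)$ contain in total at most $(q+1)u/(4q)$ points of $U$. Hence
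\begin{equation}\label{eq:pencil}
\Pr\big(w(\spn{y_1,\dots,y_k})\geq u/(4q)\big)\geq1/2,
\end{equation}
and so $\mu_k\geq1/4$.

We claim that the sequence $\mu_j$ is convex:
\begin{equation}\label{eq:convex}
\mu_{j+1}-\mu_j\geq\mu_j-\mu_{j-1}\qquad(2\leq j\leq k-1).
\end{equation}
We may assume $\mu_j>\mu_{j-1}$. Fix $\gamma$ with $0<3\gamma<\mu_j-\mu_{j-1}$. Call a subspace $F$ \emph{light} if $w(F)\leq q^{\mu_{j-1}+\gamma}$, and \emph{heavy} if $w(F)\geq q^{\mu_j-\gamma}$. Choose $j+1$ points of $U$ uniformly and independently. Let $R$ be the span of the first $j-2$, and call the others $x,y,z$. Let $\mathcal B$ be the event that
\begin{itemize}
\item the $j+1$ points are linearly independent,
\item $\spn{R,x}$, $\spn{R,y}$ and $\spn{R,z}$ are light, and
\item $\spn{R,z,x}$ and $\spn{R,z,y}$ are heavy.
\end{itemize}
The first two conditions hold with probability $1-o(1)$. Given $R$ and $z$, the two events in the third condition are independent and equally likely. By the Cauchy--Schwarz inequality, that condition has probability at least $\Pr(X_j\geq\mu_j-\gamma)^2$. Thus $\Pr(\mathcal B)\geq2\beta$ for some constant $\beta>0$.

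Now condition on all the points except $z$, and on the subspace $F=\spn{R,z,x}$. With probability at least $\beta$, the conditional probability of $\mathcal B$ is at least $\beta$. Consider such an outcome. Then $F$ is heavy, $\spn{R,x}$ and $\spn{R,y}$ are light, $y\notin F$, and $z$ is uniformly distributed on $(U\cap F)\setminus\spn{R,x}$. So $\mathcal B$ holds for at least $(\beta/2)q^{\mu_j-\gamma}$ points $z\in F$. For these $z$ the subspaces $\spn{R,z}$ are light, and hence at least $(\beta/2)q^{\mu_j-\mu_{j-1}-2\gamma}$ of them are distinct.

Since $\spn{R,z,y}\cap F=\spn{R,z}$, we get as many distinct heavy subspaces $\spn{R,z,y}$. They all lie in $\spn{F,y}$, and any two of them meet in the light subspace $\spn{R,y}$. Therefore
\[w(\spn{F,y})\geq(\beta/4)\,q^{2\mu_j-\mu_{j-1}-3\gamma}.\]
This holds with probability at least $\beta$, and $\spn{F,y}$ is the span of $j+1$ random points. By \eqref{eq:mu} we get $\mu_{j+1}\geq2\mu_j-\mu_{j-1}-4\gamma$. Letting $\gamma\to0$ proves \eqref{eq:convex}.

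It follows that $\mu_k-\mu_{k-1}\geq\mu_k/(k-1)>1/(4k)$. Take $\gamma=1/(20k)$. By \eqref{eq:mu} and \eqref{eq:pencil}, the event
\[w(\spn{y_1,\dots,y_k})\geq\max\{u/(4q),\,q^{\mu_k-\gamma}\}\]
has probability bounded away from $0$. On the other hand, with probability $1-o(1)$ the points are linearly independent and each subspace spanned by $k-1$ of them contains at most $q^{\mu_{k-1}+\gamma}\leq q^{\mu_k-4\gamma}$ points of $U$. So the proportion of rich tuples is bounded away from $0$, a contradiction.
\end{proof}

\begin{lem}\label{step}
There is a constant $\delta>0$ with the following property. If $U$ is spread and $K$ is an arc of $PG(k,q)$, then there is a set $S\subset K$ with $|S|\leq kq^{1/k}$ such that $K\cap U\subset S\cup U'$. Here $U'$ depends only on $U$ and $S$, and $|U'|\leq(1-\delta)|U|$.
\end{lem}
\begin{proof}
By a \emph{circuit} we mean a set of $k+1$ points of $U$ which lie in a hyperplane and any $k$ of which are linearly independent. A rich tuple spanning $\Pi$ is completed to a circuit by at least $w(\Pi)/2$ points.

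Put $s=\lfloor u/(4q)\rfloor$. For each hyperplane $\Pi$ with $w(\Pi)\geq s$, label the points of $U\cap\Pi$ bijectively by the residues modulo $w(\Pi)$. By averaging, some interval of $s$ consecutive residues contains the sum of the labels for at least a proportion $s/w(\Pi)$ of the circuits in $\Pi$. Take these circuits, for all $\Pi$, as the edges of a hypergraph $\mH$ on $U$. By Lemma \ref{rich}, its number of edges $e$ satisfies
\[(k+1)!\,e\geq csu^k/2.\]
Any $k$ points of an edge determine $\Pi$, so they lie in at most $s$ edges. Hence $\Delta_j(\mH)\leq su^{k-j}$ for $j\leq k$, while $\Delta_{k+1}(\mH)=1$.

Take $\tau=q^{1/k}/u$. Since $s\geq u/(8q)$, the hypothesis of Lemma \ref{container} holds with $M=16(k+1)!/c$. As $K\cap U$ is stable, that lemma gives the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{count}}
Let $K$ be an arc. Starting from $U_0=PG(k,q)$, and as long as $|U_i|\geq q^{5/4}$, we define $S_i\subset K$ and $U_{i+1}$ with $K\cap U_i\subset S_i\cup U_{i+1}$.
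\begin{enumerate}
\item If $U_i$ is spread, we apply Lemma \ref{step}.
\item Otherwise we choose, by a rule depending only on $U_i$, a hyperplane $\Pi$ containing more than $|U_i|/\log q$ points of $U_i$. We put $U_{i+1}=U_i\setminus\Pi$ and $S_i=K\cap\Pi$, so that $|S_i|\leq k$.
\end{enumerate}
There are $O(\log q)$ steps of the first kind and $O(\log^2q)$ of the second. Hence $\sum_i(|S_i|+1)=O(q^{1/k}\log q)$, and there are $q^{O(q^{1/k}\log q)}$ possible sequences $(S_i)$.

Such a sequence determines all the sets $U_i$. The arc $K$ lies in the union of the $S_i$ and the last $U_i$, which has at most $2q^{5/4}$ points. Each point is represented by fewer than $q$ vectors. So the number of $(k+1)\times n$ MDS matrices is at most
\[q^{O(q^{1/k}\log q)}\,(2q^{9/4})^n.\]
This is at most $q^{5n/2}$ if $A$ is large enough. \qed

\section{Complete arcs with $N+O(1)$ points}\label{four}
Let $A$ be as in Proposition \ref{count}, and put $n_0=\lceil Aq^{1/k}\log q\rceil$.

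\begin{prop}\label{code}
If $n_0\leq n\leq q/(3n_0)$, then there is an MDS code of length $n$ and dimension $3$ which is not contained in any MDS code of length $n$ and dimension $k+1$.
\end{prop}
\begin{proof}
Build a $3\times n_0$ MDS matrix one column at a time. Each column has to avoid at most $n_0^2$ proper subspaces of $\bF_q^3$, and $n_0^2\leq q/2$ because $k\geq3$. So there are at least $(q^3/2)^{n_0}>q^{5n_0/2}$ such matrices. By Proposition \ref{count}, one of them, say $V_0$, does not occur as the first three rows of any $(k+1)\times n_0$ MDS matrix.

The columns of $V_0$ form a plane arc $T_0$. Fix a nonsingular conic, and add points of it to $T_0$ one at a time. A line through two added points contains no third point of the conic. So a new point only has to avoid the points already added, and the lines joining a point of $T_0$ to another point of the current arc. As long as the arc has fewer than $n$ points, this excludes at most $n+2n_0n\leq q$ of the $q+1$ points of the conic. We obtain a $3\times n$ MDS matrix $V$ whose first $n_0$ columns form $V_0$.

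Suppose that the row space of $V$ lies in an MDS code of dimension $k+1$. Then $V$ consists of the first three rows of a $(k+1)\times n$ MDS matrix. The first $n_0$ columns of that matrix contradict the choice of $V_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_upper}}
Take $A_k=12A$. For $N$ in the stated range, $n=N+4$ satisfies $n_0\leq n\leq q/(3n_0)$. The code of Proposition \ref{code} is $C_K$ for some $(N+4)$-arc $K$ of $PG(N,q)$. By Lemma \ref{duality}(2), $K$ is not contained in an $(N+k+2)$-arc. So every complete arc containing $K$ has at most $N+k+1$ points. \qed

\subsection{Proof of Theorem \ref{thm_exact}}
The lower bounds come from Proposition \ref{lower} and the upper bounds from Theorem \ref{thm_upper}. Write $\kappa=\kappa(N,q)$.

The first row is the case $k=3$ of Theorem \ref{thm_upper}. In the second row,
\[\binom{N+k-1}{k-1}\leq\frac{(N+k)^{k-1}}{(k-1)!}<q,\]
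so $\kappa\geq k$ and the two bounds agree.

In the third row, $\kappa$ is bounded in terms of $\ep$, and $N+\kappa\geq q^{1/\kappa}$. Also $1-1/(\kappa+1)\geq3/4$. Hence Theorem \ref{thm_upper} applies with $\kappa+1$ in place of $k$. In the last row it applies with $\lfloor1/\ep\rfloor+1$ in place of $k$. \qed

\section{Incidence numbers for elliptic curves}\label{five}
From now on $q$ is large and all constants are absolute. We fix the following notation.
\begin{description}
\item[$m$] is a prime with $5\leq m\leq\log^3q$ and $m\neq p$,
\item[$E$] is an elliptic curve over $\bF_q$ with nonzero $\jmath$-invariant, such that $G=E(\bF_q)$ is cyclic of order divisible by $m$,
\item[$G_0$] is the subgroup of index $m$ in $G$,
\item[$h$] equals $|G_0|=(1+O(q^{-1/2}))\,q/m$,
\item[$d$] equals $\lceil2\log_2q\rceil$.
\end{description}
Such a curve exists for every $m$ as above. By R\"uck's theorem \cite{Ruck}, for each integer $a$ with $|a|\leq2\sqrt q$ and $p\nmid a$ there is an ordinary elliptic curve whose group of rational points is cyclic of order $q+1-a$. At least $\sqrt q/m$ of these orders are divisible by $m$, while at most six ordinary curves over $\bF_q$ have $\jmath$-invariant zero.

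For $r\geq1$ and $c\in G$, the effective divisors of degree $r+1$ whose points sum to $c$ form a complete linear system. It defines a map $E\to\bP^r$, which is an embedding for $r\geq2$ and a double cover for $r=1$. We write $E_{r,c}$ for $E$ together with this map. For an effective divisor $Z$, let $\spn Z$ be the intersection of the hyperplanes whose pull-back contains $Z$. The Riemann--Roch theorem gives:
\begin{enumerate}
\item[(E1)] If $\deg Z\leq r$, then $\dim\spn Z=\deg Z-1$.
\item[(E2)] A set of $r+1$ points of $G$ lies in a hyperplane if and only if its sum is $c$.
\item[(E3)] For $r\geq2$, projection from $s\in G$ carries $E_{r,c}$ to $E_{r-1,c-s}$. If $P_s$ is the image of a point $P\neq s$, then $P\in\spn{s+Z}$ if and only if $P_s\in\spn Z$.
\end{enumerate}

\subsection{Chords through a point of the plane}
The planes through a line missing the twisted cubic define a map of degree $3$ on that curve. In \cite[Theorem 1.7]{KP}, the number of its split fibres is expressed through the number of points of an auxiliary curve. We need the corresponding count for a map of degree $3$ on $E$, with the points restricted to $G_0$. Estimates of this type underlie the complete arcs on cubic curves of Sz\H{o}nyi \cite{Sz} and Voloch \cite{Vol}.

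\begin{lem}\label{plane}
Let $P\in PG(2,q)$ be a point off $E_{2,c}$. The number of pairs $(s,s')\in G_0^2$ with $P\in\spn{s+s'}$ is $q/m^2+O(\sqrt q)$.
\end{lem}
\begin{proof}
Projection from $P$ is a map $\psi\colon E\to\bP^1$ of degree $3$. It is separable, since a purely inseparable map preserves the genus. If it were Galois over $\overline{\bF_q}$, then $E$ would have an automorphism of order $3$ with a fixed point, which forces $\jmath(E)=0$.

So the Galois closure of $\psi$ is a smooth, absolutely irreducible curve $\Gamma$ over $\bF_q$ with group $S_3$. It has three maps $\pi_1,\pi_2,\pi_3\colon\Gamma\to E$ of degree $2$, such that $\pi_1(x),\pi_2(x),\pi_3(x)$ always form a fibre of $\psi$. Castelnuovo's inequality, applied to $\pi_1$ and $\pi_2$, shows that $\Gamma$ has genus $g\leq5$. Outside $O(1)$ ramified fibres, the rational points of $\Gamma$ correspond to the orderings of the fibres which consist of rational points.

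Let $\chi$ be a character of $G$ with kernel $G_0$. Up to $O(1)$, the required number is
\[\frac1{m^2}\sum_{a,b\bmod m}\ \sum_{x\in\Gamma(\bF_q)}\chi(\pi_1(x))^a\chi(\pi_2(x))^b.\]
For $a=b=0$ the inner sum is $q+O(\sqrt q)$.

By means of the Lang isogeny, $\chi$ is the character of an unramified cyclic covering of $E$ of degree $m$ \cite[Chapter VI]{Serre}. As $m\neq p$, this covering corresponds over $\overline{\bF_q}$ to a class $\theta\in\mathrm{Pic}^0(E)$ of order $m$. The character in the inner sum corresponds to $a\pi_1^*\theta+b\pi_2^*\theta$. On $\mathrm{Pic}^0(E)$ we have $\pi_{i*}\pi_i^*=2$. We also have $\pi_{1*}\pi_2^*=\pi_{2*}\pi_1^*=-1$, since both send a point $s$ to the divisor $\psi^*\psi(s)-s$.

Thus $a\pi_1^*\theta+b\pi_2^*\theta=0$ implies $2a\equiv b$ and $2b\equiv a$ modulo $m$, and so $a\equiv b\equiv0$. For every other pair $(a,b)$, the character is unramified and is nontrivial over $\overline{\bF_q}$. By Weil's theorem \cite[Chapter 9]{Rosen}, its sum has absolute value at most $(2g-2)\sqrt q$.
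\end{proof}

\subsection{Hyperplanes through a point of $PG(r,q)$}
\begin{definition}
Let $r\geq2$. A point $P\in PG(r,q)$ is \emph{regular} for $E_{r,c}$ if it lies off the curve and, in case $r=3$, projection from $P$ maps $E$ birationally onto its image.
\end{definition}

If $r=3$ and $P$ is off the curve but not regular, then projection from $P$ is a double cover of a conic. In that case $P_s$ lies on the projected curve for every $s$.

\begin{lem}\label{regular}
Let $r\geq3$ and let $P$ be regular. Then $P_s$ is regular for all but at most $9$ points $s\in G$.
\end{lem}
\begin{proof}
Let $\psi$ be the projection from $P$. By (E3), $P_s$ is on the projected curve if and only if $P\in\spn{s+s'}$ for some $s'\in E(\overline{\bF_q})$.

If $r=3$, this makes $\psi(s)$ a singular point of the plane quartic $\psi(E)$. There are at most three such points, each with at most three preimages.

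Let $r\geq4$. There is at most one divisor $Z$ of degree $2$ with $P\in\spn Z$. Indeed, two of them would give a divisor of degree $3$ spanning a line, or one of degree $4$ lying in a plane, contrary to (E1). So $P_s$ is off the curve for all but two points $s$, and this settles the case $r\geq5$.

Let $r=4$. As $5$ is prime, $\psi$ maps $E$ birationally onto a nondegenerate quintic in $\bP^3$. If $P_s$ is off the curve but not regular, then this quintic lies on a quadric cone with vertex $\psi(s)$. By B\'ezout's theorem it lies on at most one quadric. So $\psi(s)$ is determined, which leaves at most five further points $s$.
\end{proof}

For $P\in PG(r,q)$, let $\rho(P)$ be the probability that $P\in\spn{s_1+\dots+s_r}$, where $s_1,\dots,s_r\in G_0$ are chosen uniformly and independently. Here and below, a sum inside $\spn{\ }$ is a divisor.

\begin{lem}\label{incidence}
Let $1\leq r\leq d$ and $P\in PG(r,q)$.
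\begin{enumerate}
\item In all cases $\rho(P)=O(d/h)$.
\item If $P$ is regular, then $\rho(P)=(1+O(q^{-2/5}))/q$, and the probability that $P\in\spn{s_1+\dots+s_{r-1}}$ is $O(d^2/h^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $r=1$, then $\rho(P)\leq2/h$. Suppose $r\geq2$ and $P$ is on the curve. Unless $P$ is one of $s_1,\dots,s_{r-1}$, it lies outside their span by (E1), and projecting from them reduces us to $r=1$. So $\rho(P)\leq(r+1)/h$. If $P$ is off the curve but not regular, one projection puts it on the curve. This proves (1) for all points which are not regular.

Let $P$ be regular, and project from $s_1,\dots,s_{r-2}$ in turn. By Lemma \ref{regular}, all the images of $P$ are regular with probability $1-O(d/h)$. In that case $P\notin\spn{s_1+\dots+s_{r-1}}$, and by Lemma \ref{plane} the conditional probability that $P\in\spn{s_1+\dots+s_r}$ is
\[\frac{q/m^2+O(\sqrt q)}{h^2}=\frac{1+O(q^{-2/5})}q.\]
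Otherwise we apply (1) to the first image which is not regular. This case contributes $O(d^2/h^2)$ to both probabilities in (2). This proves (2), which implies the remaining case of (1).
\end{proof}

\section{Complete arcs on elliptic curves}\label{six}
\subsection{Points off the curve}
We first cover a space of small dimension by a random subset of $E$, and then pass to large dimensions by projection. These two ideas were used for conics and normal rational curves by Kov\'acs \cite{Kov} and Storme \cite{Sto}, respectively.

\begin{prop}\label{core}
There is a set $Y\subset G_0$ with $|Y|\leq7d^2$ which has the following property. Let $N\geq d$ and $c\in G$, and let $Y\subset T\subset G$ with $|T\setminus Y|\geq N$. Then $T$ covers every point of $PG(N,q)$ off $E_{N,c}$.
\end{prop}
\begin{proof}
First fix $c\in G$ and a point $P\in PG(d,q)$ off $E_{d,c}$. It is regular, as $d\geq4$. Choose $2d$ points $s_{i,0},s_{i,1}\in G_0$, $1\leq i\leq d$, uniformly and independently. For $\omega\in\{0,1\}^d$ let $Z_\omega$ be the divisor $\sum_is_{i,\omega_i}$. Let $\mathcal A_\omega$ be the event that $P$ lies in $\spn{Z_\omega}$, but not in the span of any $d-1$ of its terms. By Lemma \ref{incidence}(2),
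\[\Pr(\mathcal A_\omega)=(1+O(q^{-2/5}))/q.\]

Suppose that $\omega$ and $\omega'$ differ in $i\geq1$ positions, and let $Z$ be the sum of the $d-i$ terms in the other positions. The event $\mathcal A_\omega$ requires $P\notin\spn Z$, and then $P$ has an image $P_Z\in PG(i,q)$ under projection from $Z$. Given $Z$, the events $P\in\spn{Z_\omega}$ and $P\in\spn{Z_{\omega'}}$ are independent, each of probability $\rho(P_Z)$. If $i\geq2$, then $P_Z$ is defined and regular with probability $1-O(d/h)$. So Lemma \ref{incidence} gives
\[\Pr(\mathcal A_\omega\cap\mathcal A_{\omega'})\leq\begin{cases}(1+O(q^{-2/5}))/q^2+O(d^3/h^3)&\text{if }i\geq2,\\ O(d^2/h^2)&\text{if }i=1.\end{cases}\]

Let $X$ be the number of events $\mathcal A_\omega$ which occur. Then $\bE X=(1+O(q^{-2/5}))2^d/q$, and
\[\bE X^2\leq(1+O(q^{-2/5}))4^d/q^2+O(2^dd^3/h^2)+\bE X.\]
Since $2^d\geq q^2$, the right side is $(1+O(q^{-2/5}))(\bE X)^2$. By Chebyshev's inequality, $\Pr(X=0)\leq q^{-1/3}$.

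Repeat this experiment $3(d+2)$ times independently. For a given pair $(c,P)$, the probability that $X=0$ every time is at most $q^{-d-2}$, and there are $O(q^{d+1})$ pairs. The $6d(d+2)\leq7d^2$ chosen points are distinct with probability $1-O(d^4/h)$. So some outcome is a set $Y$ which, for every $c$, covers all the points of $PG(d,q)$ off $E_{d,c}$.

Now let $P\in PG(N,q)$ be off $E_{N,c}$. Project successively from $N-d$ distinct points of $T\setminus Y$. At each step more than $d>9$ of these points are unused, so by Lemma \ref{regular} we can keep the image of $P$ regular. The final image lies in the span of $d$ points of $Y$. By (E3), $P$ lies in the span of $N$ distinct points of $T$.
\end{proof}

\subsection{Points on the curve}
Put $\ell=\lceil\log_2h\rceil\leq d$.

\begin{lem}\label{binary}
Every coset of $G_0$ contains $\ell$ disjoint pairs of points outside $Y$, such that the sums obtained by choosing one point from each pair fill a coset of $G_0$.
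\end{lem}
\begin{proof}
Let $g_0$ generate $G_0$. For $0\leq i<\ell$ we have $2^ig_0\neq0$. Choose the pairs $\{x_i,x_i+2^ig_0\}$ in turn. At each step only $O(d^2)$ of the $h$ values of $x_i$ are excluded. The resulting sums are $\sum_ix_i+jg_0$ with $0\leq j<2^\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_elliptic}}
Once $m$ and $E$ are chosen, we identify $G/G_0$ with $\bZ/m\bZ$, and call the image of a point its \emph{class}.

(1) Choose a prime $m\neq p$ with $8d^2\leq m\leq16d^2$. If $B$ is large enough, then $m\leq B\log^2q$ and $4m\leq N\leq h-m$. We can therefore choose a set $T$ of exactly $N+m-1$ points, all of class $0$ or $1$, which contains
\begin{itemize}
\item the set $Y$,
\item the pairs of Lemma \ref{binary} in each of the two classes, and
\item at least $m-1$ points of each class outside these pairs.
\end{itemize}
Let $\sigma$ be the sum of $T$ in $G$. Take $c'\in G$ of class $m-1$, put $c=\sigma-c'$, and regard $T$ as a subset of $E_{N,c}$.

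A set of $N+1$ points of $T$ has sum $c$ only if the other $m-2$ points have sum $c'$. This is impossible, since the class of their sum lies in $\{0,\dots,m-2\}$. By (E2), $T$ is an arc. As $|Y|\leq m-1$, Proposition \ref{core} shows that $T$ covers all points off the curve.

Let $g\in G\setminus T$, and let $j\in\{0,\dots,m-1\}$ be the class of $c'+g$. We select $j$ points of $T$ of class $1$ and $m-1-j$ of class $0$. One of these two numbers is at least $\ell$. In that class we take one point from each of the $\ell$ pairs, and we take all the other points outside the pairs. By Lemma \ref{binary}, the choices within the pairs can be made so that the total is $c'+g$. The other $N$ points of $T$ then have sum $c-g$, and by (E1) and (E2) they span a hyperplane through $g$. Hence $T$ is complete, and $t(N,q)\leq N+m-1$.

(2) Since $t(N,q)>N$, only the upper bound is needed. By (1) we may assume $N>q/(B\log^2q)$. Let $m$ be the largest prime other than $p$ with
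\[m\leq(q-2\sqrt q)/(N+7d^2).\]
Then $m\leq B\log^2q$ and $h\geq N+7d^2$. As $q/N\to\infty$, the prime number theorem gives $m=(1+o(1))q/N$, and so $h=(1+o(1))N$.

Take $c\notin G_0$. By (E2), $G_0$ is an arc on $E_{N,c}$. Let $K$ be a complete arc containing it. By Proposition \ref{core}, $K\subset G$.

Suppose that $K$ has $m-1$ points outside $G_0$. By the Cauchy--Davenport theorem, the subset sums of their classes fill $\bZ/m\bZ$. So some $j$ of them, with $1\leq j\leq m-1$, have a sum in $c+G_0$. Since $\ell\leq N+1-j\leq h-\ell$, Lemma \ref{binary} shows that every element of $G_0$ is a sum of $N+1-j$ distinct points of $G_0$. Thus some $N+1$ points of $K$ have sum $c$, contrary to (E2). Therefore
\[t(N,q)\leq|K|\leq h+m-2=(1+o(1))N.\qed\]

\end{document}
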